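\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\def\pp{\mathbb{P}}
\def\cc{\mathbb{C}}
\def\delbar{\overline{\partial}}
\def\deldelbar{\partial \overline{\partial}}

\numberwithin{equation}{section}

\begin{document}

\title[Green's functions and the hyperelliptic involution]{Canonical Green's functions and the hyperelliptic involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. de Jong has computed the canonical Green's function of a hyperelliptic Riemann surface at pairs of Weierstrass points, and has related the sum of these values to the Kawazumi-Zhang invariant. We give short proofs of both results. The main step is one integration by parts on the square of the surface. Moduli spaces, degenerations and theta functions are not needed.
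\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Consider a compact connected Riemann surface $M$ of genus $h \geq 1$. Choose a basis $\omega_1,\ldots,\omega_h$ of its holomorphic differentials with $\frac{\sqrt{-1}}{2}\int_M \omega_m \wedge \overline{\omega}_n$ equal to $1$ for $m=n$ and to $0$ otherwise. The form
\[ \mu = \frac{\sqrt{-1}}{2h} \sum_{m=1}^h \omega_m \wedge \overline{\omega}_m \]
is a volume form of mass one, independent of this choice. We denote by $g$ its Green's function in the sense of S. Arakelov \cite{ar}; the definition is recalled in Section \ref{green}.

Suppose that $M$ admits a map $p \colon M \to \cc\pp^1$ of degree two. Write $w_1,\ldots,w_{2h+2}$ for its ramification points, which for $h \geq 2$ are the Weierstrass points of $M$, and put $\alpha_i = p(w_i)$. Following R. de Jong \cite{dj}, define the \emph{energy}
\[ \psi(M) = \frac{1}{2h+2} \sum_{r \neq s} g(w_r,w_s) \]
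and, for $i \neq j$, the number
\begin{equation} \label{delta}
\delta_{ij} = \frac{ (\alpha_i - \alpha_j )^{2h(2h+1)} \prod_{r \neq s} (\alpha_r - \alpha_s) }{ \prod_{r \neq i} (\alpha_i - \alpha_r)^{2h+1} \prod_{r \neq j} (\alpha_j - \alpha_r)^{2h+1} } \, .
\end{equation}
Throughout, sums and products over $r \neq s$ run over ordered pairs, and a difference involving $\infty$ is read as $1$. The aim of this note is to give direct proofs of the two main theorems of \cite{dj}. The first recovers the individual values of $g$ from the energy.

\begin{thmA}[de Jong] For all $i \neq j$ one has
\[ g(w_i,w_j) = \frac{1}{4h(2h+1)} \log |\delta_{ij}| + \frac{1}{2h+1} \, \psi(M) \, . \]
\end{thmA}

The second identifies the energy with a spectral invariant. Define the Laplacian $\Delta_\mu$ by $\deldelbar f = \pi\sqrt{-1} \, (\Delta_\mu f) \, \mu$. Denote its eigenvalues by $0 = \lambda_0 < \lambda_1 \leq \lambda_2 \leq \cdots$, and choose corresponding real eigenfunctions $\phi_\ell$ forming an orthonormal basis of $L^2(M,\mu)$. The invariant of N. Kawazumi \cite{kaw} and S. Zhang \cite{zh} is
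\begin{equation} \label{defphi}
\varphi(M) = \sum_{\ell>0} \frac{2}{\lambda_\ell} \sum_{m,n=1}^h \left| \frac{\sqrt{-1}}{2} \int_M \phi_\ell \, \omega_m \wedge \overline{\omega}_n \right|^2 \, .
\end{equation}
(The factor $\frac{\sqrt{-1}}{2}$ is not printed in the corresponding series in \cite{dj} and \cite{zh}, but it has to be understood there: without it the sum is $4\varphi(M)$. We check after Lemma~\ref{phi} that (\ref{defphi}) is the usual normalization.)

\begin{thmB}[de Jong] One has
\[ \psi(M) = \frac{1}{2h} \, \varphi(M) + \log 2 \, . \]
In particular $\psi(M) > \log 2$ if $h \geq 2$.
\end{thmB}

Theorem B is the archimedean case of a conjecture from \cite{djsym}. Its proof in \cite{dj} takes place on the hyperelliptic moduli space. It combines Kawazumi's formula for $\deldelbar\varphi$ \cite{kaw}, the behavior of $g$ and $\varphi$ under degeneration \cite{we} \cite{djasympt}, complete curves in the Satake compactification, and an induction on the genus. The proof of Theorem~A in \cite{dj} quotes an earlier theorem, namely that $\sum_{r \neq i} g(w_i,w_r)$ does not depend on $i$.

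We work with the single surface $M$. Let $\sigma$ be the involution exchanging the sheets of $p$, and put
\[ c(M) = \int_M g(x,\sigma x) \, \mu(x) \, . \]
Both theorems follow from the two identities
\begin{equation} \label{two}
\sum_{r \neq i} g(w_i,w_r) = \log 2 - c(M) \, , \qquad \varphi(M) = -2h \, c(M) \, .
\end{equation}
The first holds because a harmonic function on $M$ is constant. Its proof is modeled on the treatment of torsion points of elliptic curves in \cite[Proposition 2.1]{dj}.

The second identity is implicit in work of R. Wilms, which is the closest to ours. In the proof of \cite[Theorem 4.1]{wihyp} (see also \cite{wi}) he decomposes $\log\|\theta\|$ into Green's functions, extending the genus two case in \cite{bmm}, and computes its integral over the jacobian by means of two different maps $M^h \to \mathrm{Pic}^{h-1}(M)$. Equating his two results gives $\varphi(M)=-2h\,c(M)$. Our contribution is the observation that this identity is Green's formula for the two functions $g(x,y)$ and $g(x,\sigma y)$ on $M \times M$. Apart from textbook facts, the only result that we quote is Arakelov's description of $g$ as a function of two variables.

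\section{Canonical Green's functions} \label{green}

In this section $M$ need not be hyperelliptic, and all the material is standard. For $x \in M$ the function $g(x,\cdot)$ is the solution of
\begin{equation} \label{defg}
\deldelbar \, g(x,\cdot) = \pi\sqrt{-1} \, (\mu - \delta_x) \, , \qquad \int_M g(x,y) \, \mu(y) = 0 \, .
\end{equation}
One has $g(x,y)=g(y,x)$.

Let $D$ be a smooth curve in a complex surface. We say that a function $f$ has a \emph{logarithmic singularity} along $D$ if $f$ is smooth outside $D$, and $f - \log|z|$ extends smoothly across $D$ for each local equation $z$ of $D$. By the Poincar\'e-Lelong formula we then have an equality of currents
\[ \deldelbar f = \pi\sqrt{-1} \, (\nu_f - \delta_D) \, , \]
where $\nu_f$ is a smooth $(1,1)$-form and $\delta_D$ is integration over $D$. By \cite[Proposition~3.1]{ar} (see also \cite[Section 2.2]{wi}), the function $g$ has a logarithmic singularity along the diagonal $\Delta$ of $M \times M$, and
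\begin{equation} \label{arakelov}
\nu_g = \mu(x) + \mu(y) - \kappa \, ,
\end{equation}
where
\[ \kappa = \frac{\sqrt{-1}}{2} \sum_{m=1}^h \bigl( \omega_m(x) \wedge \overline{\omega}_m(y) + \omega_m(y) \wedge \overline{\omega}_m(x) \bigr) \, . \]
From its definition we see that $\kappa$ is a closed $(1,1)$-form with
\begin{equation} \label{kappa}
\mu(x) \wedge \kappa = \mu(y) \wedge \kappa = 0 \, , \qquad \kappa|_\Delta = 2h \, \mu \, .
\end{equation}

\begin{lem}[cf. {\cite[Proposition 2.5.3]{zh}}] \label{phi}
One has $\varphi(M) = \int_{M \times M} g \, \kappa^2$. This number is positive if $h \geq 2$.
\end{lem}
\begin{proof} Write $\frac{\sqrt{-1}}{2} \, \omega_m \wedge \overline{\omega}_n = f_{mn} \, \mu$. The functions $f_{mn}$ are smooth and $f_{nm} = \overline{f_{mn}}$. Squaring $\kappa$ gives
\[ \kappa^2 = -2 \sum_{m,n=1}^h f_{mn}(x) \, \overline{f_{mn}(y)} \, \mu(x) \wedge \mu(y) \, . \]
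The square integrable kernel $-g$ defines a bounded operator on $L^2(M,\mu)$. By (\ref{defg}) this operator annihilates $\phi_0$ and multiplies $\phi_\ell$ by $1/\lambda_\ell$ for $\ell>0$. Parseval's identity therefore gives
\[ \int_{M \times M} g \, \kappa^2 = 2 \sum_{m,n=1}^h \sum_{\ell>0} \frac{1}{\lambda_\ell} \left| \int_M \phi_\ell \, f_{mn} \, \mu \right|^2 = \varphi(M) \, . \]
If $h \geq 2$, the function $f_{12}$ is non-zero and orthogonal to $\phi_0$, so some term is positive.
\end{proof}

As $\nu_g^2 = \kappa^2 + 2 \, \mu(x) \wedge \mu(y)$, the lemma and (\ref{defg}) give $\varphi(M) = \int_{M \times M} g \, \nu_g^2$. This is the definition of $\varphi$ used in \cite{djpoint} \cite{wihyp} \cite{wi}.

The next lemma is the form of Green's formula that we need. It is an elementary case of the commutativity of the star product of H. Gillet and C. Soul\'e \cite{gs}.

\begin{lem} \label{stokes}
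Let $D_1,D_2$ be smooth curves meeting transversally in a compact complex surface $S$, and let $f_1,f_2$ have logarithmic singularities along $D_1,D_2$, respectively. For every smooth closed $(1,1)$-form $\eta$ on $S$ one has
\[ \int_S f_1 \, \nu_{f_2} \wedge \eta - \int_{D_2} f_1 \, \eta = \int_S f_2 \, \nu_{f_1} \wedge \eta - \int_{D_1} f_2 \, \eta \, . \]
\end{lem}
\begin{proof} By transversality, each point of $S$ has local coordinates $(z_1,z_2)$ in which $f_k$ is either smooth or the sum of $\log|z_k|$ and a smooth function, for $k=1,2$. Hence $f_1 \, \delbar f_2$ and $f_2 \, \partial f_1$ are integrable on $S$, while $f_1$ is integrable on $D_2$ and $f_2$ on $D_1$. Thus all terms in the equation
\begin{equation} \label{leibniz}
\partial ( f_1 \, \delbar f_2 ) + \delbar ( f_2 \, \partial f_1 ) = f_1 \, \deldelbar f_2 - f_2 \, \deldelbar f_1
\end{equation}
are well-defined currents on $S$.

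This equation is local and bilinear in $(f_1,f_2)$. To prove it we may therefore assume either that one of the two functions is smooth, or that $f_1 = \log|z_1|$ and $f_2 = \log|z_2|$. In the first case we are multiplying currents by smooth forms. In the second we are taking tensor products of currents in $z_1$ with currents in $z_2$. The Leibniz rule is valid for both kinds of product, and it gives (\ref{leibniz}) because the cross terms $\partial f_1 \wedge \delbar f_2$ and $\delbar f_2 \wedge \partial f_1$ cancel.

Now evaluate (\ref{leibniz}) on $\eta$. The left hand side gives zero, since $\partial\eta = \delbar\eta = 0$. The right hand side gives $\pi\sqrt{-1}$ times the difference of the two sides in the lemma.
\end{proof}

\section{Proof of Theorem A}

We return to the double cover $p \colon M \to \cc\pp^1$ and record two properties of its involution $\sigma$. First, its fixed points are the $w_i$, and around each of them there is a coordinate $z$ with $z \circ \sigma = -z$. Second, $\sigma^*\omega_m = -\omega_m$ for all $m$, since $\cc\pp^1$ has no non-zero holomorphic differentials. In particular $\sigma^*\mu=\mu$. Identifying the graph $\Gamma = \{ (x,\sigma x) : x \in M \}$ with $M$ by the first projection, we get
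\begin{equation} \label{graph}
\kappa|_\Gamma = -2h \, \mu \, , \qquad \nu_g|_\Gamma = (2h+2) \, \mu \, .
\end{equation}

\begin{prop} \label{rows} For each index $i$ one has
\[ \sum_{r \neq i} g(w_i,w_r) = \log 2 - c(M) = \psi(M) \, . \]
\end{prop}
\begin{proof} By (\ref{defg}) and (\ref{graph}) the function
\[ F(x) = g(x,\sigma x) - \sum_{r=1}^{2h+2} g(x,w_r) \]
is harmonic away from the points $w_r$. Near $w_i$ take a coordinate $z$ as above, and write $g(x,y) = \log|z(x)-z(y)| + \rho(x,y)$ with $\rho$ smooth. Since $z(x) - z(\sigma x) = 2z(x)$ and $z(w_i)=0$, we have
\[ g(x,\sigma x) - g(x,w_i) = \log 2 + \rho(x,\sigma x) - \rho(x,w_i) \, . \]
So $F$ extends smoothly over each $w_i$, with
\[ F(w_i) = \log 2 - \sum_{r \neq i} g(w_i,w_r) \, . \]
The extended function is harmonic on $M$, hence constant. Its value is $\int_M F \, \mu$, which equals $c(M)$ by (\ref{defg}). This proves the first equality, and averaging over $i$ gives the second.
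\end{proof}

Theorem A now comes down to linear algebra; the argument is a variant of the one with cross ratios in \cite[Section 3]{dj}. Fix $i \neq j$. For a symmetric array $(a_{rs})_{r \neq s}$ of real numbers, put
\[ L(a_{rs}) = 2h(2h+1) \, a_{ij} + \sum_{r \neq s} a_{rs} - (2h+1) \Bigl( \sum_{r \neq i} a_{ir} + \sum_{r \neq j} a_{jr} \Bigr) \, . \]
From (\ref{delta}) and Proposition \ref{rows} we read off that
\begin{align*}
L\bigl(\log|\alpha_r-\alpha_s|\bigr) & = \log|\delta_{ij}| \, , \\
L\bigl(2g(w_r,w_s)\bigr) & = 4h(2h+1) \, g(w_i,w_j) - 4h \, \psi(M) \, .
\end{align*}
We have to show that these two numbers are equal.

The linear form $L$ vanishes on arrays of the shape $(u_r+u_s)$. Indeed, with $U = \sum_r u_r$ its value on such an array is
\[ 2h(2h+1)(u_i+u_j) + 2(2h+1) \, U - (2h+1) \bigl( 2h(u_i+u_j) + 2U \bigr) = 0 \, . \]
If $t \in \cc$ is not a branch point, replacing $p$ by $1/(p-t)$ subtracts $\log|\alpha_r-t| + \log|\alpha_s-t|$ from $\log|\alpha_r-\alpha_s|$, and hence does not change $|\delta_{ij}|$. So we may assume that all $\alpha_r$ are finite. Let $q,q'$ be the poles of $p$. The divisor of $p-\alpha_r$ is $2w_r-q-q'$, so by (\ref{defg}) the function
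\[ 2g(w_r,y) - g(q,y) - g(q',y) - \log|p(y)-\alpha_r| \]
of $y$ extends harmonically to $M$, and is equal to a constant $b_r$. Taking $y=w_s$ and writing $b'_s = g(q,w_s)+g(q',w_s)$, we find
\[ 2g(w_r,w_s) - \log|\alpha_r-\alpha_s| = b_r + b'_s \qquad (r \neq s) \, . \]
The left hand side is symmetric in $r$ and $s$, so it equals $u_r+u_s$ with $u_r = \frac{1}{2}(b_r+b'_r)$. It is therefore annihilated by $L$, which proves Theorem A.

\section{Proof of Theorem B}

It remains to establish the second identity in (\ref{two}).

\begin{prop} \label{key} One has $\varphi(M) = -2h \, c(M)$.
\end{prop}
\begin{proof} The holomorphic involution $\tau(x,y) = (x,\sigma y)$ of $M \times M$ exchanges $\Delta$ and $\Gamma$, preserves $\mu(x)$ and $\mu(y)$, and sends $\kappa$ to $-\kappa$. Hence $g' = g \circ \tau$ has a logarithmic singularity along $\Gamma$, with $\nu_{g'} = \mu(x)+\mu(y)+\kappa$. By (\ref{arakelov}) and (\ref{kappa}) we have
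\[ \nu_{g'} \wedge \kappa = \kappa^2 \, , \qquad \nu_g \wedge \kappa = -\kappa^2 \, . \]
The curves $\Delta$ and $\Gamma$ meet only at the points $(w_i,w_i)$. There they have local equations $z(x)-z(y)$ and $z(x)+z(y)$, so they are transversal. Lemma \ref{stokes}, applied to $g$, $g'$ and $\kappa$, gives
\[ \int_{M \times M} g \, \kappa^2 - \int_\Gamma g \, \kappa = - \int_{M \times M} g' \, \kappa^2 - \int_\Delta g' \, \kappa \, . \]
Both integrals over $M \times M$ are equal to $\varphi(M)$, by Lemma \ref{phi} and because $\tau$ preserves $\kappa^2$. Both $g|_\Gamma$ and $g'|_\Delta$ are the function $g(x,\sigma x)$, whereas $\kappa|_\Gamma = -2h\,\mu$ and $\kappa|_\Delta = 2h\,\mu$. So the equation reads
\[ \varphi(M) + 2h \, c(M) = -\varphi(M) - 2h \, c(M) \, , \]
and both sides must vanish.
\end{proof}

Propositions \ref{rows} and \ref{key} together give
\[ \psi(M) = \log 2 - c(M) = \log 2 + \frac{1}{2h} \, \varphi(M) \, . \]
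For $h \geq 2$ this exceeds $\log 2$ by Lemma \ref{phi}. The proof of Theorem B is complete.

\end{document}
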